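\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bV}{\overline{V}}
\newcommand{\ra}{\rightarrow}
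\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\dfn}{\textbf}

\title[Admissible bases for power operations]{Rings of Power Operations
for Morava $E$-theories have Admissible Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit basis of admissible monomials for the ring of power
operations of any Morava $E$-theory, as a right module over $E_0$.  This
sharpens Rezk's theorem that the ring is Koszul.  We prove both statements
for formal modules over the integers of any non-archimedean local field.
The left-handed statement for the standard generators is false at every
height $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Power operations for Morava $E$-theory}

One usually works with the Steenrod and Dyer-Lashof algebras through their
bases of admissible monomials, and Koszul resolutions are derived from those
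bases \cite{Pri70}.  For the ring $\Gamma$ of additive power operations of a
Morava $E$-theory, Rezk \cite{Rez17} proved the Koszul property by a
topological argument which produces no basis.  Admissible bases have been
available at heights $1$ and $2$.  In this paper we construct one at every
height and every prime.

Let $E$ be the Morava $E$-theory of a formal group $G_0$ of height $n$ over a
perfect field $k$ of characteristic $p$, and let $\OO=E_0$.  By work of Ando,
Hopkins, and Strickland, the weight $r$ part $\Gamma[r]$ of $\Gamma$ is the
$\OO$-linear dual of the ring $A_r$ which classifies deformations of the
$r$th power of the Frobenius isogeny of $G_0$.  The subring $\Gamma[0]=\OO$
is not central in general, so we must distinguish left bases from right
bases.

This description makes sense in a wider setting.  Let $\oo$ be the ring of
integers of a non-archimedean local field of either characteristic, with
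uniformizer $\pi$ and residue field $\F_q$.  Let $G_0$ be a one-dimensional
formal $\oo$-module of finite height $n$ over a perfect field
$k\supseteq\F_q$.  Its deformation ring is
\[
\OO=W_\oo(k)\powser{u_1,\dots,u_{n-1}},
\]
and deformations of the $q$-power Frobenius again determine a graded ring
$\Gamma$ \eqref{subsec:gamma}.  We work in this generality.  For Morava
$E$-theory, take $\oo=\Z_p$ and $\pi=q=p$.

\subsection{Admissible words and the main theorem}

Put
\[
N=1+q+\cdots+q^{n-1},\qquad m_j=q+q^2+\cdots+q^{j-1}\quad(1\leq j\leq n),
\]
so that $m_1=0$ and $m_n=N-1$.  The ring $A_1$ has basis $1,c,\dots,c^{N-1}$,
where $c$ is the derivative of the universal isogeny at the origin.  In
topology, $c$ is up to a unit the Euler class of the reduced complex
permutation representation of $\Sigma_p$.  The dual basis
$Q_0,\dots,Q_{N-1}$ is the standard left basis of $\Gamma[1]$.

For $1\leq j\leq n$, the \dfn{letters of level $j$} are the $q^{n-j}$
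elements of
\[
X_j=\bigl\{\,u_j^{\alpha_j}\cdots u_{n-1}^{\alpha_{n-1}}\,Q_{m_j}
\;\big|\; 0\leq \alpha_i<q\,\bigr\}\subset\Gamma[1].
\]
Consider a word $x_1\cdots x_r$ whose letters have levels $j_1,\dots,j_r$.
We call it \dfn{admissible} if $j_1\leq\cdots\leq j_r$, and \dfn{descending}
if $j_1>\cdots>j_r$.  Let $C[r]\subseteq\Gamma[1]^{\otimes_\OO r}$ be the
common kernel of the maps which multiply two adjacent factors.  These are the
modules out of which Koszul resolutions are built.

\begin{main-theorem}
Let $\Gamma$ be the ring of power operations of any Morava $E$-theory, or
more generally the ring associated to any formal $\oo$-module $G_0$ as above.
\begin{enumerate}
\item The admissible words of length $r$ are a basis of $\Gamma[r]$ as a
right $\OO$-module.
\item The ring $\Gamma$ is Koszul.
\item With respect to the right basis of $\Gamma[1]^{\otimes r}$ consisting
of all words of length $r$, the projection of $C[r]$ to the span of the
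descending words is an isomorphism.
\end{enumerate}
\end{main-theorem}

For $\oo=\Z_p$, part (2) is Rezk's theorem, which we do not use.  The proof
is completed in \eqref{subsec:proof}.

\begin{exam}
At height $1$ the only letter is $Q_0$.  At height $3$ and $q=2$ we have
\[
X_1=\{Q_0,\ u_1Q_0,\ u_2Q_0,\ u_1u_2Q_0\},\qquad
X_2=\{Q_2,\ u_2Q_2\},\qquad X_3=\{Q_6\}.
\]
Of the $49$ words of length two, $35$ are admissible.
\end{exam}

\subsection{Left bases}

The known basis at height $2$ is a \emph{left} basis.  It consists of the
monomials $Q_{a_1}\cdots Q_{a_r}$ in which no $Q_0$ follows a $Q_a$ with
$a>0$.  The most direct generalization would be a left basis of monomials in
the $Q_a$, singled out by some condition on adjacent pairs.  We show that
\emph{for $n\geq3$ there is no such basis}, whatever condition is used
\eqref{thm:left}.  So a general theorem has to change the generators or the
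side.  We do not decide whether some other set of generators gives a left
basis of admissible type; see \eqref{rem:lex} for a further restriction.

\subsection{Some consequences}

\textit{Free modules and Koszul resolutions.}  The right module structure is
the one which governs the free functor: for every $\OO$-module $M$, the
module $\Gamma\otimes_\OO M$ is the direct sum of copies $wM$ of $M$, one for
each admissible word $w$.  By part (3), $C[r]$ has a distinguished right
basis indexed by descending words.  In particular it vanishes for $r>n$.

\textit{Adem relations.}  Write $I_i=(\pi,u_1,\dots,u_{i-1})$.  The ring
$\Gamma$ is the quotient of the tensor algebra on the bimodule $\Gamma[1]$ by
one relation for each descending pair $xy$.  If $y$ has level $i$, then
modulo $\Gamma[2]I_i$ this relation rewrites $xy$ in terms of admissible
pairs whose \emph{first} letter has level at most $i$ \eqref{cor:adem}.

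\textit{Extensions of the determinant module.}  There are rank one
$\Gamma$-modules $\omega^m$ and $\lambda=\det\otimes\,\omega^{-1}$
\eqref{subsec:modules}.  Rezk calculates $\Ext^*_\Gamma(\lambda,\omega^m)$ at
height $2$ in \cite[\S11]{Rez13}, as input to a spectral sequence for the
space of commutative ring maps $\Sigma^\infty_+\Z\ra E$.  The homotopy groups
of that space are known at all heights by other methods \cite{BSY22}.  Our
proof gives the $\Ext$ groups at all heights \eqref{thm:ext}: for $k$
algebraically closed and $m\geq0$,
\[
\Ext^s_\Gamma(\lambda,\omega^m)\approx
\begin{cases}\oo&\text{if $s=m=n-1$,}\\ 0&\text{otherwise.}\end{cases}
\]

\subsection{Sketch of the proof}

We construct a tower of $2n$ surjections of graded rings
\[
\Gamma=\Lambda_0\ra\Gamma_1\ra\Lambda_1\ra\Gamma_2\ra\cdots\ra\Gamma_n\ra
\Lambda_n=k.
\]
The ring $\Gamma_j$ is dual to the moduli of isogenies whose source and
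target both have height at least $j$.  It contains an element $F$ which
represents the Frobenius isogeny, and $F$ is the image of $Q_{m_j}$.  Killing
$F$ gives $\Lambda_j$.  The kernel is a free right $\Gamma_j$-module on the
letters of level $j$ \eqref{prop:frob-step}.

The other steps use the identity $c\,u_j=c^{q^j}u_j'$, which relates the
parameters of the source and target of such an isogeny.  It implies that the
left ideal $\Lambda_ju_j$ is two-sided, and we identify the quotient with
$\Gamma_{j+1}$ \eqref{prop:param-step}.  Here $u_j$ multiplies on the right,
and this is what makes the basis a right basis.  The three assertions of the
theorem are trivial for $k$, and we lift them up the tower one step at a
time.

\subsection{Historical remarks}

Admissible monomials at height $2$ go back to Kashiwabara \cite{Kas95}.  The
ring structure was worked out for $p=2$ by Rezk \cite{Rez08} and for $p=3$ by
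Zhu \cite{Zhu14}.  In \cite{Rez12}, Rezk used elliptic curves to describe
$\Gamma/p$ at height $2$ for every $p$, and deduced the Koszul property from
an admissible basis by Priddy's method.  The Koszul property at all heights
was conjectured by Ando, Hopkins, and Strickland.  Its proof in \cite{Rez17}
passes through the Bredon homology of partition complexes.

Strickland \cite{Str98} gave a basis of the commutative ring $A_r$ at every
height, consisting of monomials in Chern classes.  That basis does not refer
to composition of operations.  The identity $c\,u_j=c^{q^j}u_j'$ and the
dimension count in \eqref{prop:count} are adapted from his proof that $A_r$
is free \cite[\S10]{Str97}.

The closest recent work is that of Senger and Sukarto \cite{SS}.  They
construct power operations on homotopy modulo $p,u_1,\dots,u_{j-1}$, and
prove that the additive ones form a Koszul ring whose Koszul complex has
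length $n-j+1$.  Our rings $\Gamma_j$ should be compared with theirs.  We
claim no novelty for the idea of reducing operations modulo successive
Lubin-Tate parameters, or for the Koszul property of $\Gamma_j$ when
$\oo=\Z_p$.  Finally, \eqref{lemma:cofree} is a variant of the cofreeness
theorem of Burklund, Schlank, and Yuan \cite[Thm.~3.4]{BSY22} and Rezk
\cite{Rez26a,Rez26b}.

\section{Deformations of Frobenius}

In this section we define $\Gamma$, and establish the facts we need about the
rings to which it is dual.

\subsection{The deformation ring}

All formal modules are given with a coordinate $z$.  Test rings $R$ are
complete noetherian local $\oo$-algebras with $\pi\in\m_R$, and maps between
them are local $\oo$-algebra maps.  We use the following standard facts; see
\cite{LT66}, \cite[Thm.~1.4]{Lub67}, \cite[\S4]{Dri74}, and
\cite[\S22]{Haz78}.
\begin{enumerate}
\item[(a)] There is a lift $G$ of $G_0$ to
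$\OO=W_\oo(k)\powser{u_1,\dots,u_{n-1}}$ with the following property.  Given
$i\colon k\ra R/\m_R$, every lift of $i_*G_0$ to $R$ is isomorphic to $a_*G$,
by an isomorphism reducing to the identity, for a unique $a\colon\OO\ra R$
lifting $i$.  Put $u_0=\pi$ and $I_j=(u_0,\dots,u_{j-1})$.  The parameters
can be chosen, together with a unit $u_n$, so that
\[
[\pi](z)\equiv u_jz^{q^j}\mod (I_j,z^{q^j+1}),\qquad 0\leq j\leq n.
\]
\item[(b)] A homomorphism between formal $\oo$-modules of finite height over
$R$ is determined by its reduction modulo $\m_R$.
\item[(c)] If $R$ is a domain with $\pi\neq0$, and $H$ is a finite
$\oo$-submodule of the points of $a_*G$ in $\m_R$, then
$\prod_{h\in H}(z+_Gh)$ is a homomorphism from $a_*G$ to a formal
$\oo$-module over $R$.
\end{enumerate}
We fix such $G$ and $u_j$, and write $\OO_j=\OO/I_j$ and $\m=I_n$.

\subsection{The rings $A_r$}

Suppose $a,b\colon\OO\ra R$ satisfy $b(x)\equiv a(x)^{q^r}$ modulo $\m_R$.  A
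\dfn{deformation of Frobenius} of weight $r$ from $a$ to $b$ is a
homomorphism $f\colon a_*G\ra b_*G$ with $f(z)\equiv z^{q^r}$ modulo $\m_R$.
The triples $(a,b,f)$ are classified by a ring $A_r$, with source and target
maps $s,t\colon\OO\ra A_r$, and
\begin{equation}\label{eq:generated}
\text{$A_r$ is a quotient of
$W_\oo(k)\powser{s(u_i),\,t(u_i)\mid 1\leq i<n}$.}
\end{equation}
Indeed, adjoining the coefficients of $f(z)-z^{q^r}$ to this power series
ring and imposing the equations for a homomorphism gives a pro-artinian
representing ring.  The map to it from the power series ring is surjective on
cotangent spaces by (b), hence is surjective.

We have $A_0=\OO$.  Regard $A_r$ as a left $\OO$-module through $s$ and a
right $\OO$-module through $t$.  Composition of isogenies gives coassociative
ring maps
\[
\nabla\colon A_{r+r'}\ra A_r\otimes_\OO A_{r'},\qquad
\nabla x=\textstyle\sum x'\otimes x''.
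\]
In each weight we write $c=f'(0)\in A_r$.  Then $c=1$ in weight $0$, $c$ lies
in the maximal ideal in positive weights, and $\nabla c=c\otimes c$.

\subsection{The ring $\Gamma$}\label{subsec:gamma}

Each $A_r$ is finite and free as a left module \eqref{prop:count}.  Let
$\Gamma[r]$ be the module of left linear maps $A_r\ra\OO$.  The product on
$\Gamma=\bigoplus\Gamma[r]$ is dual to $\nabla$:
\begin{equation}\label{eq:product}
(\varphi\psi)(x)=\sum\varphi\bigl(x'\,t(\psi(x''))\bigr).
\end{equation}
In particular $(a\varphi)(x)=\varphi(s(a)x)$ and
$(\varphi a)(x)=\varphi(t(a)x)$ for $a\in\OO$, so $\oo$ is central.

When $\oo=\Z_p$, the ring $A_r$ is the quotient of $E^0B\Sigma_{p^r}$ by the
transfer ideal \cite[Thm.~1.1]{Str98}.  Under this identification $\Gamma$ is
the ring of additive power operations considered in \cite{Rez17}; see
\cite{AHS04}, \cite[Thm.~B and \S\S11--12]{Rez09}, and the summary in
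\cite[\S3]{Rez26a}.  We need nothing else from topology.

\subsection{Isogenies in height at least $j$}

For $1\leq j\leq n$ put
\[
A^j_r=A_r/(s(I_j),t(I_j)),\qquad \bA^j_r=A^j_r/s(\m)A^j_r.
\]
The $A^j_r$ are $\OO_j$-bimodules, $\nabla$ descends to them, and
$A^1_r=A_r/\pi$.  Let $\sigma$ be the $q$th power map of $\OO_j$.  The
Frobenius isogeny $z^q\colon G\ra\sigma_*G$ over $\OO_j$ is classified by a
ring map
\[
F\colon A^j_1\ra\OO_j,\qquad Fs=\mathrm{id},\quad Ft=\sigma,\quad F(c)=0.
\]

\begin{lemma}\label{lemma:basic}
Let $1\leq j\leq n$ and $r\geq1$.
\begin{enumerate}
\item In $A^j_r$ we have $c\,s(u_j)=c^{q^j}t(u_j)$.
\item The map $(F\otimes1)\nabla$ induces an isomorphism
$A^j_r/(c)\approx\OO_j\otimes_{\sigma,\OO_j}A^j_{r-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compare coefficients of $z^{q^j}$ in $f\circ[\pi]=[\pi]\circ f$.

For (2) we compare the functors represented.  We must show that a
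homomorphism $f$ of formal $\oo$-modules over an $\oo/\pi$-algebra with
$f'(0)=0$ has the form $g(z^q)$.  The series $g$ is then unique, and is a
homomorphism out of the Frobenius twist of the source.  Differentiating the
identity which says that $f$ is a homomorphism of formal groups gives
$f'(z)=0$, so $f$ is a series in $z^p$.  Suppose $f=g(z^{p^e})$ with
$1<p^e<q$.  Let $\zeta\in\oo$ lift a generator of $\F_q^\times$.  Since $f$
commutes with $[\zeta]$, we have $(\zeta^{p^e}-\zeta)g'(0)=0$, and so
$g'(0)=0$.  As $g$ is a homomorphism of formal groups, it is again a series
in $z^p$.  The claim follows by induction on $e$.
\end{proof}

Since $k$ is perfect, reducing (2) modulo $s(\m)$ gives a surjective ring map
\begin{equation}\label{eq:tau}
\tau\colon\bA^j_r\ra\bA^j_{r-1},\qquad
\tau(x)=\sum \bigl(F(x')\bmod\m\bigr)^{1/q}\,x'',
\end{equation}
which has kernel $(c)$ and satisfies $\tau t=t$.

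\begin{prop}\label{prop:count}
Let $1\leq j\leq n$.
\begin{enumerate}
\item As left modules, $A_r$ is free over $\OO$ of rank $L^1_r$, and $A^j_r$
is free over $\OO_j$ of rank $L^j_r$, where
\[
\sum_r L^j_rT^r=(1-T)^{-1}\prod_{i=j}^{n-1}(1-q^iT)^{-1}.
\]
\item For $j<n$, multiplication by $c^{q^j}$ induces a split injection of
left $\OO_{j+1}$-modules $A^{j+1}_r\ra A^j_r/(s(u_j))$.
\item For $j<n$ and $r\geq1$, the annihilator of $t(u_j)$ in $\bA^j_r$ is
$(c^{q^j})$.
\item The element $c$ divides $\pi^r$ in $A_r$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\ell^j_r=\dim_k\bA^j_r$, so that $\ell^j_0=1$, and suppose $r\geq1$.  In
$A^n_r$ the element $s(u_n)-c^{q^n-1}t(u_n)$ is a unit which kills $c$, by
\eqref{lemma:basic}.  Hence $c=0$, and $\ell^n_r=1$ by \eqref{eq:tau}.  For
$j<n$ we have $c^{q^j}t(u_j)=0$ in $\bA^j_r$, so the ideal $(c^{q^j})$ is a
quotient of $\bA^j_r/(t(u_j))=\bA^{j+1}_r$.  The ring $\bA^j_r/(c^{q^j})$ is
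filtered by $q^j$ quotients of $\bA^j_r/(c)$.  Therefore
\begin{equation}\label{eq:ineq}
\ell^j_r\leq q^j\ell^j_{r-1}+\ell^{j+1}_r.
\end{equation}
The $L^j_r$ satisfy this recursion with equality, so $\ell^j_r\leq L^j_r$.
By completeness, $A_r$ is generated by $L^1_r$ elements as a left module.

For the reverse inequality, let $\OO'$ be obtained by adjoining to $\OO$ the
roots of the Weierstrass polynomial of $[\pi^r](z)$ in an algebraic closure
of its fraction field.  This is a complete local domain.  The roots are
distinct, since $[\pi^r]'(z)$ is $\pi^r$ times a unit, and they form an
$\oo$-module isomorphic to $(\oo/\pi^r)^n$.  Its submodules $H$ of order
$q^r$ are dual to the lattices of index $q^r$ in $\oo^n$, and Hermite normal
form shows that there are $L^1_r$ of these.  By (c) and (a), each $H$ is the
set of zeros of a deformation of Frobenius out of $G$ over $\OO'$.  We obtain
$L^1_r$ distinct $\OO$-algebra maps $A_r\ra\OO'$, which are necessarily
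linearly independent.  Thus $A_r$ is free of rank $L^1_r$, and embeds in
$\prod_H\OO'$.

Now $\ell^1_r=L^1_r$ for all $r$.  By \eqref{eq:ineq} and induction on $j$,
we get $\ell^j_r=L^j_r$ for all $j$ and $r$, so \eqref{eq:ineq} is an
equality.  Hence $c^{q^j}\colon\bA^{j+1}_r\ra\bA^j_r$ is injective.  Its
image lies in the kernel of multiplication by $t(u_j)$, and has the same
dimension as the cokernel of that map.  This proves (3).

The map in (2) is well defined by \eqref{lemma:basic}, and we have just seen
that it is injective modulo $\m$.  Over a local ring, a map from a finitely
generated module to a finite free module with this property is split
injective.  So (2) and the rest of (1) follow by induction on $j$.

For (4), divide $[\pi^r](z)$ by $f(z)$ over $A_r$.  The Weierstrass remainder
has degree less than $q^r$, and its image in the factor of $\prod_H\OO'$
indexed by $H$ vanishes on $H$.  Thus the remainder is zero.  Now compare
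linear terms.
\end{proof}

\begin{cor}\label{cor:weight-one}
We have $\bA^j_1=k[c]/(c^{N-m_j})$, and $A_1=\OO[c]/(w(c))$ for a monic
polynomial $w=\sum w_iz^i$ of degree $N$.  For $1\leq j\leq n$, we have
$w_i\in I_j$ if $i\leq m_j$, and $w_{m_j+1}$ is a unit multiple of $u_j$ in
$\OO_j$.
\end{cor}
\begin{proof}
The first sentence holds because $\bA^j_1/(c)=k$ and $L^j_1=N-m_j$.  As
$F(c)=0$, we likewise have $A^j_1=\OO_j[c]/(c\,v(c))$, with $v$ monic and
$v\equiv z^{N-m_j-1}$ modulo $\m$.  Iterating \eqref{prop:count}(2) shows
that multiplication by $c^{m_j}$ is a well defined map
$A^j_1\ra A_1/(s(I_j))$.  Hence $w\equiv z^{m_j+1}v$ modulo $I_j$.

It remains to find $v(0)$.  If $j=n$ then $v=1$.  If $j<n$, the element
$s(u_j)-c^{q^j-1}t(u_j)$ of $A^j_1$ is killed by $c$, so it equals $a\,v(c)$
for some $a\in\OO_j$.  Applying $F$ gives $u_j=a\,v(0)$.  Since $v(0)$ is not
a unit and $u_j$ is irreducible, $a$ is a unit.
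\end{proof}

\section{The tower of quotient rings}

In this section we construct the tower and identify the kernel of each map.
Let $\Gamma_j[r]$ be the left $\OO_j$-linear dual of $A^j_r$.  Formula
\eqref{eq:product} makes $\Gamma_j$ a graded ring, and
$\Gamma_1=\Gamma/\pi\Gamma$.  We set $\Lambda_0=\Gamma$.

\subsection{Killing Frobenius}

Let $1\leq j\leq n$.  Since $\nabla c=c\otimes c$, the formula
\[
e(\varphi)(x)=\varphi(cx)
\]
defines a graded ring endomorphism $e$ of $\Gamma_j$.  We define
$\Lambda_j=\Gamma_j/\ker e$.  The endomorphism $e$ descends to $\Lambda_j$.

The map $F$ is an element of $\Gamma_j[1]$, and $Fa=a^qF$ for $a\in\OO_j$.
Thus $W_j=\OO_jF$ is a sub-bimodule of $\Gamma_j[1]$.  Because
$\OO_j=k\powser{u_j,\dots,u_{n-1}}$ with $k$ perfect, $W_j$ has the right
basis
\begin{equation}\label{eq:W-basis}
u_j^{\alpha_j}\cdots u_{n-1}^{\alpha_{n-1}}F,\qquad 0\leq\alpha_i<q.
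\end{equation}

\begin{prop}\label{prop:frob-step}
For $1\leq j\leq n$, multiplication gives an exact sequence
\[
0\ra W_j\otimes_{\OO_j}\Gamma_j\ra\Gamma_j\ra\Lambda_j\ra0.
\]
The ideal $cA^j_r$ is a finite free left $\OO_j$-module with dual
$\Lambda_j[r]$.  In particular $\Lambda_n=k$.
\end{prop}
\begin{proof}
Weight $0$ is trivial.  For $r\geq1$, \eqref{lemma:basic} gives an exact
sequence
\[
0\ra cA^j_r\ra A^j_r\xrightarrow{(F\otimes1)\nabla}
\OO_j\otimes_{\sigma,\OO_j}A^j_{r-1}\ra0.
\]
The last two terms are finite free left modules, so the sequence splits.  The
dual of the surjection is the multiplication map
$W_j\otimes\Gamma_j[r-1]\ra\Gamma_j[r]$.  Its image is the annihilator of
$cA^j_r$, which is $\ker e$.  Finally, $cA^n_r=0$ for $r\geq1$.
\end{proof}

\subsection{Killing a parameter}

For $1\leq j<n$ define $\rho\colon\Gamma_j\ra\Gamma_{j+1}$ by
\[
\rho(\varphi)(x)=\varphi(c^{q^j}x)\bmod u_j.
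\]
By \eqref{prop:count}(2) this is well defined and surjective.  It is a ring
homomorphism, by \eqref{eq:product} and the identity $\nabla c=c\otimes c$.
It kills $\ker e$, so it induces a map $\Lambda_j\ra\Gamma_{j+1}$.  For $j=0$
we let $\rho$ be reduction modulo $\pi$.

\begin{prop}\label{prop:param-step}
For $0\leq j<n$ there is an exact sequence
\[
0\ra\Lambda_j\xrightarrow{\varphi\mapsto\varphi u_j}\Lambda_j
\xrightarrow{\rho}\Gamma_{j+1}\ra0.
\]
For $j\geq1$ we have $u_j\varphi=e^{q^j-1}(\varphi)\,u_j$ in $\Lambda_j$.
\end{prop}
\begin{proof}
The case $j=0$ and the case of weight $0$ are clear.  Otherwise let
$M=cA^j_r$, so that $\Lambda_j[r]$ is the dual $M^*$.  By
\eqref{lemma:basic}, $s(u_j)$ and $c^{q^j-1}t(u_j)$ act identically on $M$.
Let $\theta=e^{q^j-1}$, and let $\mu$ be right multiplication by $u_j$.
These are the transposes of $c^{q^j-1}$ and $t(u_j)$, so they are commuting
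left linear endomorphisms of $M^*$ whose composite is left multiplication by
$u_j$.  This is the last assertion.  As $M^*$ is free over the domain
$\OO_j$, it also shows that $\theta$ and $\mu$ are injective.

Now $\rho(\varphi)=0$ if and only if
$\varphi(c^{q^j-1}M)\subseteq u_j\OO_j$, that is, if and only if
$\theta\varphi\in u_jM^*=\theta\mu M^*$.  Since $\theta$ is injective, this
is equivalent to $\varphi\in\mu M^*$.
\end{proof}

\begin{cor}\label{cor:letters}
The map $\Gamma\ra\Gamma_j$ sends $Q_{m_j}$ to $F$.  It therefore sends $X_j$
to a right basis of $W_j$, and $X_i$ to zero for $i<j$.
\end{cor}
\begin{proof}
The map sends $\varphi$ to $\varphi(c^{m_j}\cdot{-})$ modulo $I_j$.  The
module $A^j_1$ has basis $c^i$ with $0\leq i<N-m_j$, and in this range
$Q_{m_j}(c^{m_j+i})=\delta_{i,0}=F(c^i)$.  Now use \eqref{eq:W-basis}, and
the fact that $W_i$ maps to zero in $\Lambda_i$.
\end{proof}

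\section{Admissible bases}

In this section we prove the main theorem by induction along the tower.

\subsection{Bar complexes}\label{subsec:bar}

Let $\Lambda$ be any ring in the tower, and let $R=\Lambda[0]$.  Its reduced
bar complex in weight $r$ has terms
\[
\B_s(\Lambda)[r]=\bigoplus_{\substack{r_1+\cdots+r_s=r\\ r_i>0}}
\Lambda[r_1]\otimes_R\cdots\otimes_R\Lambda[r_s].
\]
Since $\Lambda$ is free as a left $R$-module, it computes
$\Tor^\Lambda(R,R)$.  As in \cite[\S4]{Rez17}, we call $\Lambda$ \dfn{Koszul}
if $H_s\B(\Lambda)[r]=0$ for $s\neq r$.  We write
$C_\Lambda[r]=H_r\B(\Lambda)[r]\subseteq\Lambda[1]^{\otimes r}$.

Suppose that $\Lambda$ is Koszul and that each $\Lambda[r]$ is a finite free
right module.  Then $\B(\Lambda)[r]$ is a bounded complex of finite free
right modules which is exact below its top degree, so it splits.  Thus
$C_\Lambda[r]$ is a free summand of $\Lambda[1]^{\otimes r}$, and
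\begin{equation}\label{eq:base-change}
H_r(\B(\Lambda)[r]\otimes_RM)=C_\Lambda[r]\otimes_RM
\end{equation}
for every left $R$-module $M$.

By the letters of $\Lambda_j$, or of $\Gamma_{j+1}$, we mean the images of
the letters of level greater than $j$.  We say that a ring in the tower is
\dfn{good} if the three assertions of the main theorem hold for it, with
these letters and over its own ring $R$.  Note that the first assertion, in
weight $1$, implies that the words of length $r$ are a right basis of
$\Lambda[1]^{\otimes r}$.

\begin{prop}\label{prop:lift-param}
Let $0\leq j<n$.  If $\Gamma_{j+1}$ is good, so is $\Lambda_j$.
\end{prop}
\begin{proof}
The module $\Lambda_j[r]$ is finitely generated over the complete local ring
$A_r$, so it is $u_j$-adically complete as a right module.  By
\eqref{prop:param-step}, $u_j$ acts injectively on the right, with quotient
$\Gamma_{j+1}[r]$.  Hence any lift of a right $\OO_{j+1}$-basis of
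$\Gamma_{j+1}[r]$ is a right $\OO_j$-basis of $\Lambda_j[r]$.  This proves
the first assertion.

For any left $\OO_{j+1}$-module $M$ we have
$\Lambda_j[r]\otimes_{\OO_j}M=\Gamma_{j+1}[r]\otimes_{\OO_{j+1}}M$, and this
is again a left $\OO_{j+1}$-module.  Applying this to one tensor factor at a
time, from right to left, we find that
\[
\B(\Lambda_j)[r]\otimes_{\OO_j}\OO_{j+1}=\B(\Gamma_{j+1})[r].
\]
Thus $\B(\Lambda_j)[r]$ is a complex of finite free right modules whose
reduction modulo $u_j$ has homology only in degree $r$.  By Nakayama's lemma
it too has homology only in degree $r$.  By \eqref{eq:base-change}, the
projection of $C_{\Lambda_j}[r]$ to the descending words reduces modulo $u_j$
to the corresponding projection for $\Gamma_{j+1}$.  Being a map of finite
free modules, it is therefore an isomorphism.
\end{proof}

\begin{prop}\label{prop:lift-frob}
Let $1\leq j\leq n$.  If $\Lambda_j$ is good, so is $\Gamma_j$.
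\end{prop}
\begin{proof}
Write $R=\OO_j$, $W=W_j$, $V=\Gamma_j[1]$, and $\bV=\Lambda_j[1]=V/W$.
Unmarked tensor products are over $R$.

\textit{The basis.}  By \eqref{prop:frob-step} and \eqref{cor:letters}, the
kernel of $\Gamma_j[r]\ra\Lambda_j[r]$ is
$\bigoplus_{x\in X_j}x\,\Gamma_j[r-1]$, and each summand is a copy of
$\Gamma_j[r-1]$.  By induction on $r$, it has a right basis consisting of the
admissible words which begin at level $j$.  The remaining admissible words
map to a right basis of $\Lambda_j[r]$.

\textit{The Koszul property.}  The sequence \eqref{prop:frob-step} resolves
$\Lambda_j$ by free right $\Gamma_j$-modules.  Hence
$\Tor^{\Gamma_j}_b(\Lambda_j,R)$ is $R$ in weight $0$ for $b=0$, is $W$ in
weight $1$ for $b=1$, and vanishes otherwise.  Each of these lies in a single
weight, so $\Lambda_j$ acts on it through $R$.  The change of rings spectral
sequence thus has the form
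\[
E^2_{a,b}=C_{\Lambda_j}[a]\otimes\Tor^{\Gamma_j}_b(\Lambda_j,R)
\Longrightarrow\Tor^{\Gamma_j}_{a+b}(R,R).
\]
The group $E^2_{a,b}$ lies in weight $a+b$, so $\Gamma_j$ is Koszul.

\textit{The projection.}  Taking Euler characteristics of bar complexes, with
ranks computed on the right, gives
\[
\sum_r\rank C_{\Gamma_j}[r]\,(-T)^r
=\Bigl(\sum_r\rank\Gamma_j[r]\,T^r\Bigr)^{-1}=\prod_{i=j}^n(1-|X_i|\,T).
\]
So the rank of $C_{\Gamma_j}[r]$ is the number of descending words of length
$r$.  It is therefore enough to show that an element
$\xi\in C_{\Gamma_j}[r]\otimes k\subseteq V^{\otimes r}\otimes k$ is zero if
its coefficients at all descending words are zero.  We may assume $r\geq1$.
Let $\xi_i$ be the image of $\xi$ in
$\bV^{\otimes i}\otimes V^{\otimes(r-i)}\otimes k$.  All the bimodules
involved are free on the right, so the tensor products below preserve the
exact sequences of \eqref{prop:frob-step}.

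We have $\xi_r\in C_{\Lambda_j}[r]\otimes k$, so $\xi_r=0$ because
$\Lambda_j$ is good.  Hence $\xi_{r-1}$ lies in
$\bV^{\otimes(r-1)}\otimes W\otimes k$, and so in
$C_{\Lambda_j}[r-1]\otimes W\otimes k$ by \eqref{eq:base-change}.  As
$\Lambda_j$ is good, an element of this group is determined by its
coefficients at the words $yx$, where $y$ is descending with levels greater
than $j$, and $x\in X_j$.  These words are descending, so $\xi_{r-1}=0$.

Finally, suppose $\xi_i=0$ with $1\leq i\leq r-1$.  Then $\xi_{i-1}$ lies in
\[
\bV^{\otimes(i-1)}\otimes W\otimes V^{\otimes(r-i)}\otimes k,
\]
and it is killed by multiplying the factors in positions $i$ and $i+1$.  The
map $W\otimes V\ra\Gamma_j[2]$ is injective with cokernel $\Lambda_j[2]$,
which is right free.  Hence $\xi_{i-1}=0$.  By downward induction
$\xi=\xi_0=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

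The ring $\Lambda_n=k$ has no letters, and is good.  Applying
\eqref{prop:lift-frob} and \eqref{prop:lift-param} alternately shows that
every ring in the tower is good.  The case $\Lambda_0=\Gamma$ is the theorem.
\qed

\begin{cor}\label{cor:adem}
For $x\in X_j$ and $y\in X_i$ with $j>i$ there is a unique relation
\[
xy=\sum_{x'y'\ \mathrm{admissible}}x'y'\,a_{x',y'},\qquad a_{x',y'}\in\OO,
\]
and $a_{x',y'}\in I_i$ unless $x'$ has level at most $i$.  These relations
generate the kernel of the surjection $T_\OO(\Gamma[1])\ra\Gamma$.
\end{cor}
\begin{proof}
Map the relation to $\Lambda_i$.  The word $xy$ goes to zero, as do the
admissible words beginning at level at most $i$.  The other admissible words
go to a right $\OO_i$-basis, so their coefficients lie in $I_i$.  The
relations span the kernel of $\Gamma[1]^{\otimes2}\ra\Gamma[2]$.  A Koszul
ring which is left flat over its weight $0$ part is quadratic
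\cite[\S4]{Rez17}, so they generate all relations.
\end{proof}

\section{Left bases}

In this section we show that the left basis known at height $2$ has no
analogue in the standard generators at larger heights.

\begin{thm}\label{thm:left}
Let $n\geq3$.  There is no set $S\subseteq\{0,\dots,N-1\}^2$ such that, for
every $r$, the monomials $Q_{a_1}\cdots Q_{a_r}$ with all
$(a_i,a_{i+1})\in S$ form a left $\OO$-basis of $\Gamma[r]$.
\end{thm}

The reason is that there are too many relations among the $Q_aQ_b$ with $a$
and $b$ small.  Let $P$ be the set of pairs of non-negative integers $(a,b)$
with $a+qb<N$, together with the extra pair $(3,2)$ if $(n,q)=(3,2)$.

\begin{lemma}\label{lemma:few}
The span in $k\otimes_\OO\Gamma[2]$ of the $Q_aQ_b$ with $(a,b)\in P$ has
dimension at most $\#\{(a,b)\in P\mid a\leq b\}$.
\end{lemma}
\begin{proof}
The ring $B=k\otimes_\OO A_1\otimes_\OO A_1$ has $k$-basis $x^ay^b$ with
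$0\leq a,b<N$, where $x=c\otimes1$ and $y=1\otimes c$.  As a functional on
$\bA^1_2$, the element $Q_aQ_b$ applies $\nabla$ and takes the coefficient of
$x^ay^b$.  Give the formal monomial $x^ay^b$ the \emph{degree} $a+qb$.

In $B$ we have $x^N=0$ and $y^N=-\sum_{0<i<N}t(w_i)y^i$, where $t(w_i)$ lies
in $\bA^1_1=k[x]/(x^N)$.  If $m_j<i\leq m_{j+1}$, then $w_i\in I_{j+1}$, so
$t(w_i)$ is divisible by $x^{N-m_{j+1}}$, by \eqref{cor:weight-one}.  Also
$qi\geq q(m_j+1)=m_{j+1}$.  Thus every term in the expansion of $y^N$ has
degree at least $N$, and equality is possible only when $i=m_j+1$ for some
$j$.  By induction on the exponent of $y$, every monomial of degree at least
$N$ is a combination of basis monomials of degree at least $N$.

Let $g\in\bA^1_2$ be the coefficient of $z^q$ in the universal isogeny.  Then
$\tau(g)=c$, so $c$ and $g$ generate the maximal ideal, and the monomials
$c^\alpha g^\beta$ span $\bA^1_2$.  By \eqref{lemma:basic}, the two isogenies
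over $B$ have the form $f_1=z^q+xh_1(z)$ and $f_2=z^q+yh_2(z)$, with
$h_i=z+\cdots$.  Taking the coefficient of $z^q$ in $f_2(f_1(z))$ gives
$\nabla g\equiv y+x^q$ modulo $(xy)$.  Hence
\[
\nabla(c^\alpha g^\beta)=(xy)^\alpha(y+x^q)^\beta+\text{terms of higher
degree},
\]
where the first term is homogeneous of degree $\alpha+q(\alpha+\beta)$.  It
follows that the $Q_aQ_b$ with $a+qb<N$ vanish on $c^\alpha g^\beta$ unless
$(\alpha,\alpha+\beta)\in P$.

When $(n,q)=(3,2)$, so that $N=7$, the same holds for $Q_3Q_2$.  Indeed, the
terms of degree $7$ in the expansion of $y^7$ are multiples of $x^5y$ and
$xy^3$.  So the same induction shows that $x^3y^2$ has coefficient zero in
every monomial of degree at least $8$.  The only $c^\alpha g^\beta$ of degree
$7$ is $cg^2$, whose first term is $xy(y+x^2)^2=xy^3+x^5y$.

In all cases, then, the functionals in question vanish on a common subspace
of codimension at most $\#\{(a,b)\in P\mid a\leq b\}$.
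\end{proof}

\begin{proof}[Proof of \eqref{thm:left}]
Suppose $S$ exists.  Form the directed graph on $\{0,\dots,N-1\}$ whose edges
are the pairs \emph{not} in $S$.  Let $\nu_r$ be the number of directed walks
with $r$ vertices, with $\nu_0=1$.  A non-empty sequence can be cut into an
allowed sequence followed by a walk either nowhere or in exactly two adjacent
places.  Hence $\sum\nu_r(-T)^r$ is inverse to $\sum L^1_rT^r$, that is,
\[
\sum_r\nu_rT^r=\prod_{i=0}^{n-1}(1+q^iT).
\]
Thus $\nu_{n+1}=0$.  In particular the graph has no loops and no cycles of
length $2$.

By \eqref{lemma:few}, the number of edges belonging to $P$ is at least
$\#\{(a,b)\in P\mid a>b\}$.  If $(a,b)\in P$ and $a<b$, then $(b,a)\in P$.
So listing the endpoints of an edge in decreasing order is an injection from
the edges in $P$ to $\{(a,b)\in P\mid a>b\}$, and is therefore a bijection.
In other words, $a$ and $b$ are joined by an edge whenever $a>b$ and
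$(a,b)\in P$.

For $n\geq3$ we have $n+q(n-1)\leq N$, with equality only when $(n,q)=(3,2)$.
Hence $P$ contains every $(a,b)$ with $n\geq a>b\geq0$.  The vertices
$0,\dots,n$ thus span a tournament.  Every tournament has a directed path
through all its vertices, which contradicts $\nu_{n+1}=0$.
\end{proof}

\begin{rem}\label{rem:lex}
Let $y_0,\dots,y_{N-1}$ be any left basis of $\Gamma[1]$ whose initial
segments span right $\OO$-submodules of $k\otimes\Gamma[1]$.  This condition
ensures that, modulo $\m$, moving a scalar to the left never increases a word
lexicographically.  By \eqref{eq:generated} and \eqref{cor:weight-one}, the
only non-zero right submodules of $k\otimes\Gamma[1]$ are the spans of
$Q_0,\dots,Q_a$.  By induction on $r$, the $y_a$ and the $Q_a$ then define
the same lexicographic filtration of $k\otimes\Gamma[1]^{\otimes r}$.  So the
lexicographically first monomial basis of $k\otimes\Gamma$ has the same index
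set for both.  For $n\geq3$ this set is not described by a condition on
adjacent pairs, by \eqref{thm:left}.
\end{rem}

\section{Extensions of the determinant module}

In this section we use the tower to calculate the $\Ext$ groups described in
the introduction.

\subsection{Modules of rank one}\label{subsec:modules}

Suppose given elements $g\in A_r$ for all $r$, with $g=1$ in weight $0$ and
$\nabla g=g\otimes g$.  Then $\varphi\cdot a=\varphi(g\,t(a))$ makes $\OO$ a
left $\Gamma$-module.  For $m\geq0$, let $\omega^m$ be the module given by
$g=c^m$.  The same formula makes $\OO_j$ a $\Gamma_j$-module $\omega^m_j$.

By \eqref{prop:count}(4) there are elements $d=\pi^r/c\in A_r$.  They are
unique and satisfy $\nabla d=d\otimes d$, since the rings involved have no
$\pi$-torsion.  Let $\lambda$ be the module given by $g=d$.  If $\det$
denotes the module given by $g=\pi^r$, then $\lambda\otimes\omega=\det$.

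\begin{thm}\label{thm:ext}
Let $m\geq0$.  If $m\neq n-1$, then $\Ext^*_\Gamma(\lambda,\omega^m)=0$.  If
$k$ is algebraically closed, then $\Ext^s_\Gamma(\lambda,\omega^{n-1})$ is
isomorphic to $\oo$ for $s=n-1$, and is zero otherwise.
\end{thm}

Put $\lambda_j=\lambda/I_j\lambda$ for $1\leq j\leq n$, and
$\lambda_{n+1}=0$.

\begin{lemma}\label{lemma:lambda}
For $1\leq j\leq n$, the action of $\Gamma$ on $\lambda$ induces an action of
$\Gamma_j$ on $\lambda_j$, in which $F\cdot1$ is a unit multiple of $u_j$.
Furthermore, $\Lambda_j\otimes^L_{\Gamma_j}\lambda_j\simeq\lambda_{j+1}$.
\end{lemma}
\begin{proof}
Write $d=\sum_{i<N}d_ic^i$ in $A_1$.  The polynomial $z\sum d_iz^i-\pi$
vanishes at $c$, so it equals $\epsilon w(z)$ for some $\epsilon\in\OO$.  As
$\epsilon w_0=-\pi$ and $w_0\in(\pi)$, the element $\epsilon$ is a unit.
Thus $Q_{m_j}\cdot1=d_{m_j}=\epsilon w_{m_j+1}$ is a unit multiple of $u_j$
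modulo $I_j$, by \eqref{cor:weight-one}.

Certainly $\lambda_1$ is a $\Gamma_1$-module.  Suppose that $\lambda_j$ is a
$\Gamma_j$-module.  By \eqref{cor:letters}, $F\cdot1$ is as stated.  By
\eqref{prop:frob-step}, the derived tensor product is computed by the action
map $W_j\otimes\lambda_j\ra\lambda_j$.  Its source is a free left
$\OO_j$-module on $F\otimes1$, so it is injective with cokernel
$\lambda_j/u_j\lambda_j=\lambda_{j+1}$.  This $\Lambda_j$-module is killed by
$u_j$, so for $j<n$ it is a $\Gamma_{j+1}$-module by \eqref{prop:param-step}.
\end{proof}

\begin{lemma}\label{lemma:shift}
Let $m\geq1$.  Then $\Ext^*_{\Gamma_n}(\lambda_n,\omega^m_n)=0$, and for
$1\leq j<n$,
\[
\Ext^s_{\Gamma_j}(\lambda_j,\omega^m_j)\approx
\Ext^{s-1}_{\Gamma_{j+1}}(\lambda_{j+1},\omega^{m-1}_{j+1}).
\]
\end{lemma}
\begin{proof}
Since $m\geq1$, the ideal $\ker e$ kills $\omega^m_j$, which is thus a
$\Lambda_j$-module.  By \eqref{lemma:lambda},
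\[
\RHom_{\Gamma_j}(\lambda_j,\omega^m_j)\simeq
\RHom_{\Lambda_j}(\lambda_{j+1},\omega^m_j).
\]
This vanishes for $j=n$.  For $j<n$ it is equivalent to
\[
\RHom_{\Gamma_{j+1}}\bigl(\lambda_{j+1},
\RHom_{\Lambda_j}(\Gamma_{j+1},\omega^m_j)\bigr).
\]
The sequence \eqref{prop:param-step} resolves $\Gamma_{j+1}$ by free left
$\Lambda_j$-modules.  So the inner term is computed by
$u_j\colon\OO_j\ra\OO_j$, and is $\OO_{j+1}$ in cohomological degree $1$.

To find its module structure, let $\varphi\in\Lambda_j$.  Right
multiplication by $\rho(\varphi)$ on $\Gamma_{j+1}$ lifts to the resolution
as right multiplication by $\varphi$ in degree $0$ and by
$e^{q^j-1}(\varphi)$ in degree $1$.  Hence $\rho(\varphi)$ acts on the class
of $a\in\OO_j$ by
\[
\varphi\bigl(c^{q^j-1+m}t(a)\bigr)\bmod u_j\;=\;
\rho(\varphi)\bigl(c^{m-1}t(a)\bigr).
\]
This is the action on $\omega^{m-1}_{j+1}$.
\end{proof}

The case $m=0$ needs a different argument.  For $\oo=\Z_p$ and $j=1$, the
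next lemma is the mod $p$ form of cofreeness; see \cite[\S8]{Rez26b}.

\begin{lemma}\label{lemma:cofree}
The maps $t$ induce an isomorphism $\OO_j\ra\lim_r\bA^j_r$, the limit being
taken along $\tau$.
\end{lemma}
\begin{proof}
Each $t\colon\OO_j\ra\bA^j_r$ is surjective by \eqref{eq:generated}, and the
kernels are a decreasing sequence of open ideals.  By Chevalley's lemma, it
suffices to show that their intersection is zero.  This is clear for $j=n$,
and we use downward induction on $j$.  A non-zero element of $\OO_j$ has the
form $u_j^ib$ with $b\notin(u_j)$.  For some $r$ the element $t(b)$ is
non-zero in $\bA^{j+1}_r$, hence in $\bA^j_r$.  Now if $t(a)\neq0$ in
$\bA^j_r$, then $t(a)\notin(c)$ in $\bA^j_{r+1}$ by \eqref{eq:tau}, and so
$t(u_ja)\neq0$ there by \eqref{prop:count}(3).  Therefore $t(u_j^ib)\neq0$ in
$\bA^j_{r+i}$.
\end{proof}

\begin{cor}\label{cor:m-zero}
Let $\epsilon_j\in k$ be the residue of $F\cdot1\in\lambda_j$.  Then
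$\Ext^*_{\Gamma_j}(\lambda_j,\omega^0_j)$ is the cohomology of the complex
\[
k\ra k,\qquad \beta\mapsto(\epsilon_j\beta)^{1/q}-\beta,
\]
placed in degrees $0$ and $1$.  In particular it vanishes for $j<n$.
\end{cor}
\begin{proof}
Consider the coinduced module $J=\Hom_{\OO_j}(\Gamma_j,k)=\prod_r\bA^j_r$.
The formula $(Uh)(\varphi)=h(F\varphi)^{1/q}$ defines a $\Gamma_j$-module
endomorphism $U$ of $J$.  By \eqref{eq:product} and \eqref{eq:tau}, it is
given on components by $(Uh)_r=\tau(h_{r+1})$.  As each $\tau$ is surjective,
\eqref{lemma:cofree} gives an exact sequence of $\Gamma_j$-modules
\[
0\ra\omega^0_j\ra J\xrightarrow{U-1}J\ra0,
\]
in which $a\in\omega^0_j$ maps to the function
$\varphi\mapsto\varphi\cdot a\bmod\m$.  Since $\Gamma_j$ and $\lambda_j$ are
free left $\OO_j$-modules,
$\RHom_{\Gamma_j}(\lambda_j,J)\simeq\Hom_{\OO_j}(\lambda_j,k)=k$.  On this
group $U$ induces $\beta\mapsto(\epsilon_j\beta)^{1/q}$.  For $j<n$ we have
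$\epsilon_j=0$ by \eqref{lemma:lambda}.
\end{proof}

\begin{proof}[Proof of \eqref{thm:ext}]
Using a free resolution of $\lambda$, we see that
$\RHom_\Gamma(\lambda,\omega^m)$ is a complex of $\pi$-adically complete
torsion free $\oo$-modules.  Its reduction modulo $\pi$ is
$\RHom_{\Gamma_1}(\lambda_1,\omega^m_1)$, to which we apply
\eqref{lemma:shift} repeatedly.

If $m\geq n$ we arrive at $j=n$ with a positive exponent, and get zero.  If
$m<n-1$ we arrive at exponent $0$ with $j=m+1<n$, and get zero by
\eqref{cor:m-zero}.  If $m=n-1$ we get the complex of \eqref{cor:m-zero} for
$j=n$, shifted to degrees $n-1$ and $n$.  Here $\epsilon_n\neq0$, so for $k$
algebraically closed the differential is surjective, and its kernel is
one-dimensional over $\F_q$.  The integral statements follow by completeness.
\end{proof}

\end{document}
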